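\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bR{\mathbb{R}}
\newcommand\cE{\mathcal{E}}
\newcommand\cC{\mathcal{C}}
\newcommand\cH{\mathcal{H}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\numberwithin{equation}{section}

\begin{document}

\title[The magnetic Faber--Krahn inequality]{The sharp stability of the magnetic Faber--Krahn inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P15, 49Q10, 49R05, 81Q10}
\keywords{Magnetic Laplacian, Faber--Krahn inequality, Kohler-Jobin inequality, torsional rigidity, Fraenkel asymmetry}

\begin{abstract}
In 1996 L. Erd\H{o}s proved that, among planar domains of given area, the disc minimizes the lowest Dirichlet eigenvalue of the Laplacian with a constant magnetic field. The known quantitative forms of this inequality bound the deficit from below by the power $10/3$ of the Fraenkel asymmetry, or the power $3$ for weak fields.

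We prove the estimate with the optimal power $2$, for every field strength and every open set of finite measure. The dependence on the field is optimal as well, as ellipses show. The result is deduced from a magnetic Kohler-Jobin inequality: the disc minimizes the eigenvalue also among sets of given \textit{torsional rigidity}. Both inequalities hold in every even dimension, and for variable fields that are bounded from below. As an application, the sets that compete with the ball for a higher eigenvalue are shown to approach a ball in strong fields, with no assumption on their topology.
\end{abstract}
\maketitle

\section{Introduction}

The Faber--Krahn inequality singles out the ball as the set of given volume with the lowest Dirichlet eigenvalue. Its stability, that is, the question of how close to a ball an almost optimal set must be, has a long history, for which we refer to the survey \cite{BD}. In this paper we study the same question for a charged particle in a magnetic field.

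Let $B\geq0$ and let $A_B(x,y)=\frac B2(-y,x)$ be the vector potential of the constant field $B$ in the plane. For an open set $\Omega\subset\bR^2$ of finite area, the lowest Dirichlet eigenvalue of the magnetic Laplacian is
\[
\lambda(\Omega,B)=\inf_{\psi\in C_c^\infty(\Omega)\setminus\{0\}}
\frac{\int_\Omega|\nabla\psi-iA_B\psi|^2}{\int_\Omega|\psi|^2},
\]
where $\psi$ is complex valued. This number exceeds $B$, the lowest Landau level (see e.g. \cite{FH}). Write $D_R$ for the disc of radius $R$ centered at the origin, and choose $R$ so that $|D_R|=|\Omega|$. Erd\H{o}s \cite{Erdos} proved that
\begin{equation}\label{erdos}
\lambda(\Omega,B)\geq\lambda(D_R,B).
\end{equation}

The distance of $\Omega$ from a disc is measured by the \textit{Fraenkel asymmetry}
\begin{equation}\label{asym}
\alpha(\Omega)=\inf_{z_0}\frac{|\Omega\,\triangle\,(z_0+D_R)|}{|\Omega|}\in[0,2).
\end{equation}
For $B=0$, Brasco, De Philippis and Velichkov \cite{BDV} showed that the deficit in \eqref{erdos} controls $\alpha(\Omega)^2$, and the exponent $2$ is optimal. For $B>0$ the best result we know of is due to Ghanta, Junge and Morin \cite{GJM}, who proved that
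\begin{equation}\label{gjm}
\lambda(\Omega,B)\geq\lambda(D_R,B)\big(1+c\,e^{-\frac56BR^2}\alpha(\Omega)^{10/3}\big),
\end{equation}
with the exponent $3$ in place of $10/3$ when $BR^2$ is small. Whether the exponent $2$ holds in a magnetic field was left open.

Here we answer this question, and we also determine the correct dependence on $B$. The answer passes through the \textit{torsional rigidity}
\begin{equation}\label{defT}
T(\Omega)=\sup\Big\{2\int_\Omega w-\int_\Omega|\nabla w|^2\ :\ w\in H^1_0(\Omega)\text{ real valued}\Big\},
\end{equation}
a quantity in which no magnetic field appears. In the plane the result is the following; higher dimensions and variable fields are treated in Section \ref{sec mult}.

\begin{theorem}\label{thm plane}
There are universal constants $c,C>0$ with the following properties. Let $B\geq0$, let $\Omega\subset\bR^2$ be a nonempty open set of finite area, and define $R$ and $r$ by $|D_R|=|\Omega|$ and $T(D_r)=T(\Omega)$.
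\begin{itemize}
\item[(i)] We have
\begin{equation}\label{kj plane}
\lambda(\Omega,B)\geq\lambda(D_r,B),
\end{equation}
and equality forces $\Omega$ to be a disc, up to a null set.
\item[(ii)] We have
\begin{equation}\label{stab plane}
\frac{\lambda(\Omega,B)-B}{\lambda(D_R,B)-B}\geq\exp\big(c\,(1+BR^2)\,\alpha(\Omega)^2\big).
\end{equation}
\item[(iii)] If $\Omega$ is an ellipse with semiaxes $Re^{\eps}$ and $Re^{-\eps}$, where $0<\eps\leq1$, then the reverse of \eqref{stab plane} holds with $C$ in place of $c$.
\end{itemize}
\end{theorem}

For comparison with \eqref{gjm}, we record a weaker form of \eqref{stab plane}.

\begin{corollary}\label{cor plane}
With $B$, $\Omega$ and $R$ as above, and a universal constant $c>0$,
\[
\lambda(\Omega,B)\geq\lambda(D_R,B)\big(1+c\,e^{-\frac12BR^2}\alpha(\Omega)^{2}\big).
\]
\end{corollary}

By (iii), neither the exponent $2$ nor the factor $1+BR^2$ in \eqref{stab plane} can be improved. Moreover, once energies are measured from the Landau level, a strong field makes the disc \textit{more} stable: if $\lambda(\Omega,B)-B$ is at most twice its minimal value, then $\alpha(\Omega)$ is at most a constant times $(1+BR^2)^{-1/2}$. No regularity, boundedness or connectedness of $\Omega$ is required.

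Since $r\leq R$ by the Saint-Venant inequality, \eqref{kj plane} strengthens \eqref{erdos}. For $B=0$ it is the theorem of Kohler-Jobin \cite{KJ} (see also \cite{Brasco}), which was used in \cite{BDV} to reduce the stability of the eigenvalue to that of the torsional rigidity. We make the same reduction, and we take the stability of $T$ from \cite{BDV}. The new ingredient is \eqref{kj plane} for $B>0$.

Our strategy has a parallel in the work of Nicola and Tilli \cite{NT2} on time-frequency localization operators. These are, up to unitary equivalence, multiplication operators compressed to the lowest Landau level. In \cite{NT2} the norm of such an operator is estimated by cutting its weight into superlevel sets, applying a sharp inequality \cite{NT1} to each of them, and solving the resulting constrained problem for the distribution function. (The stability of the inequality in \cite{NT1} was obtained in \cite{GGRT}.) We cut a trial function $\psi$ in the same way. Let $\mu(t)$ be the area of $\{|\psi|>t\}$, and let $\gamma(t)$ be the integral of $|\nabla|\psi||$ over $\{|\psi|=t\}$. The flux argument of Erd\H{o}s gives
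\begin{equation}\label{slice intro}
\int|\nabla\psi-iA_B\psi|^2\geq\int_0^{\max|\psi|}\Big(\gamma(t)+B^2t^2\,\frac{\mu(t)^2}{\gamma(t)}\Big)dt.
\end{equation}
The key observation is that the ratio $\mu^2/\gamma$ in the magnetic term is exactly the density of the modified torsional rigidity of Kohler-Jobin. We therefore apply to each superlevel set the Saint-Venant inequality, rather than the isoperimetric one. This leads to a variational problem for the pair $(\mu,\gamma)$ with a nonlocal constraint, which we solve in Section \ref{sec var}.

The main results are proved in Section \ref{sec proof}. In Section \ref{sec higher} we apply them to higher eigenvalues.

\section{Higher dimensions and variable fields}\label{sec mult}

From now on $d\geq1$, $n=2d$, $B\geq0$ and
\[
b:=dB.
\]
Points of $\bR^n$ are written $z=(x,y)$ with $x,y\in\bR^d$, and $Jz=(-y,x)$. We denote by $D_r$ the ball of radius $r$ centered at the origin and we put $\omega=|D_1|$. Definitions \eqref{asym} and \eqref{defT} are unchanged, and
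\begin{equation}\label{Tball}
T(D_r)=\frac{\omega\,r^{n+2}}{n(n+2)}.
\end{equation}

For an open set $\Omega\subset\bR^n$ and $A\in C^1(\Omega;\bR^n)$ we let
\[
\cE(\psi)=\int_\Omega|\nabla\psi-iA\psi|^2,\qquad
\lambda(\Omega,A)=\inf\big\{\cE(\psi):\psi\in C_c^\infty(\Omega),\ \|\psi\|_{L^2}=1\big\},
\]
and
\[
\curl A:=-\dive(JA)=\sum_{j=1}^d\big(\partial_{x_j}A_{d+j}-\partial_{y_j}A_j\big).
\]
The model potential is $A_B(z)=\frac B2Jz$, for which $\curl A_B=b$. Finally, let
\begin{equation}\label{defLambda}
\Lambda(r)=\min\Big\{\int_{D_r}\Big(|\nabla q|^2+\frac{B^2}{4}|z|^2q^2\Big)\ :\ q\in H_0^1(D_r)\text{ real},\ \|q\|_{L^2}=1\Big\}.
\end{equation}
The integral in \eqref{defLambda} equals $\cE(q)$ for $A=A_B$. Hence $\lambda(D_r,A_B)\leq\Lambda(r)$, and part (i) below shows that these two numbers coincide.

\begin{theorem}\label{thm main}
There are constants $c_d,C_d>0$, depending only on $d$, with the following properties. Let $\Omega\subset\bR^{n}$ be a nonempty open set of finite measure, and define $R$ and $r$ by $|D_R|=|\Omega|$ and $T(D_r)=T(\Omega)$. Let $A\in C^1(\Omega;\bR^n)$ satisfy $\curl A\geq b$ in $\Omega$.
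\begin{itemize}
\item[(i)] We have
\begin{equation}\label{kj}
\lambda(\Omega,A)\geq\Lambda(r).
\end{equation}
When $A=A_B$, equality holds for balls, and it implies $\alpha(\Omega)=0$.
\item[(ii)] We have
\begin{equation}\label{stab}
\frac{\lambda(\Omega,A)-b}{\Lambda(R)-b}\geq\exp\big(c_d\,(1+BR^2)\,\alpha(\Omega)^2\big).
\end{equation}
\item[(iii)] If $A=A_B$ and $\Omega$ is the ellipsoid
\[
E_\eps=\big\{e^{-2\eps}|x|^2+e^{2\eps}|y|^2<R^2\big\},\qquad 0<\eps\leq1,
\]
then the reverse of \eqref{stab} holds with $C_d$ in place of $c_d$.
\end{itemize}
\end{theorem}

For $d\geq2$ we are not aware of an earlier proof even of the inequality $\lambda(\Omega,A_B)\geq\lambda(D_R,A_B)$. There is no analogue in $\bR^3$, where balls are not minimizers \cite{Baur}.

The first step of the proof replaces a trial function by two functions of one variable. Estimate \eqref{slice energy} is obtained by the argument of \cite{Erdos}, and \eqref{slice torsion} by that of \cite{KJ}.

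\begin{theorem}\label{thm slice}
Let $A\in C^1(\Omega;\bR^n)$ satisfy $\curl A\geq b$, and let $\psi\in C_c^\infty(\Omega)\setminus\{0\}$. Put $u=|\psi|$, $m=\max u$, $U_t=\{u>t\}$, and
\[
\mu(t)=|U_t|,\qquad\gamma(t)=\int_{\{u=t\}}|\nabla u|\,d\cH^{n-1},\qquad 0<t<m.
\]
Then $0<\gamma<\infty$ a.e. in $(0,m)$, and
\begin{equation}\label{slice energy}
\int_\Omega|\psi|^2=\int_0^m2t\mu\,dt,\qquad
\cE(\psi)\geq\int_0^m\Big(\gamma+b^2t^2\frac{\mu^2}{\gamma}\Big)dt.
\end{equation}
Moreover,
\begin{equation}\label{slice torsion}
\int_t^m\frac{\mu(s)^2}{\gamma(s)}\,ds\leq T(U_t)\qquad\forall t\in[0,m).
\end{equation}
\end{theorem}

We will combine it with the following sharp form of the Saint-Venant inequality (\cite[Main Theorem]{BDV}, in the case $q=1$).

\begin{theorem}[\cite{BDV}]\label{thm bdv}
There is $\sigma_n>0$ such that, for every open set $\Omega\subset\bR^n$ with $0<|\Omega|=|D_R|<\infty$,
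\[
T(\Omega)\leq\big(1-\sigma_n\,\alpha(\Omega)^2\big)\,T(D_R).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm slice}]
The function $u$, extended by zero, is Lipschitz on $\bR^n$ and smooth in $U_0$. By Sard's theorem, a.e. $t\in(0,m)$ is a regular value. For such $t$ the set $\{u=t\}=\partial U_t$ is a nonempty compact smooth hypersurface, so that $0<\gamma(t)<\infty$. The identity in \eqref{slice energy} is the layer cake formula.

In $U_0$ consider the $C^1$ vector field $X=A-\operatorname{Im}(\nabla\psi/\psi)$. Then
\begin{equation}\label{split}
|\nabla\psi-iA\psi|^2=|\nabla u|^2+u^2|X|^2.
\end{equation}
Since $\operatorname{Im}(\nabla\psi/\psi)$ is locally a gradient, $\curl X=\curl A\geq b$. If $t$ is a regular value, the divergence theorem in $U_t$ and the Cauchy--Schwarz inequality give
\[
b\mu(t)\leq-\int_{U_t}\dive(JX)\leq\int_{\{u=t\}}|X|\,d\cH^{n-1}
\leq\gamma(t)^{1/2}\Big(\int_{\{u=t\}}\frac{|X|^2}{|\nabla u|}\,d\cH^{n-1}\Big)^{1/2}.
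\]
By the coarea formula, therefore,
\[
\int_{U_0}|\nabla u|^2=\int_0^m\gamma\,dt,\qquad
\int_{U_0}u^2|X|^2\geq\int_0^m b^2t^2\frac{\mu^2}{\gamma}\,dt.
\]
Together with \eqref{split}, this proves \eqref{slice energy}.

Now fix $t\in[0,m)$ and $k>0$. Let $g=\min\{\mu/\gamma,k\}$ on $(t,m)$ and $g=0$ elsewhere, and define $w(z)=\int_0^{u(z)}g(s)\,ds$. This function is Lipschitz and vanishes outside the bounded open set $U_t$, so it belongs to $H_0^1(U_t)$. Using the layer cake and coarea formulas again, and the bound $g\gamma\leq\mu$, we find
\[
T(U_t)\geq2\int w-\int|\nabla w|^2=\int_t^m\big(2g\mu-g^2\gamma\big)\,ds\geq\int_t^m g\mu\,ds.
\]
Letting $k\to\infty$ we obtain \eqref{slice torsion}.
\end{proof}

\section{A variational problem with a nonlocal constraint}\label{sec var}

Fix $r>0$. Let $\cC_r$ be the class of pairs $(\mu,\gamma)$ of measurable, a.e. positive functions on some bounded interval $(0,m)$, with $\mu$ bounded and $\gamma$ integrable, such that the function
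\[
\tau(t)=\int_t^m\frac{\mu(s)^2}{\gamma(s)}\,ds
\]
satisfies $\tau(0)<T(D_r)$, and such that the radius $\rho(t)$ defined by $T(D_{\rho(t)})=\tau(t)$ satisfies
\begin{equation}\label{constraint}
\omega\rho(t)^n\leq\mu(t)\qquad\text{for a.e. }t\in(0,m).
\end{equation}
Motivated by Theorem \ref{thm slice}, we want to minimize over $\cC_r$ the quotient $I/N$, where
\[
I(\mu,\gamma)=\int_0^m\Big(\gamma+b^2t^2\frac{\mu^2}{\gamma}\Big)dt,\qquad
N(\mu)=\int_0^m2t\mu\,dt.
\]

We begin with some facts about \eqref{defLambda}. The positive minimizer $q$ is unique, radial, and smooth up to the boundary. Since $B/2=b/n$, as a function of $s=|z|$ it satisfies
\begin{equation}\label{ode}
-(s^{n-1}q')'=s^{n-1}\Big(\Lambda(r)-\frac{b^2s^2}{n^2}\Big)q,\qquad q'(0)=0.
\end{equation}
The substitution $q=we^{-B|z|^2/4}$ and an integration by parts give
\begin{equation}\label{OU}
\Lambda(r)-b=\min_{w\in H_0^1(D_r)\setminus\{0\}}
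\frac{\int_{D_r}|\nabla w|^2e^{-B|z|^2/2}}{\int_{D_r}w^2e^{-B|z|^2/2}}>0.
\end{equation}
The positive minimizer in \eqref{OU} is radially decreasing, because its equation shows that $s^{n-1}e^{-Bs^2/2}w'(s)$ decreases from the value $0$.

\begin{proposition}\label{pro riccati}
Write $\Lambda=\Lambda(r)$, and for $0<s<r$ let
\[
\zeta(s)=-\frac{n\,q'(s)}{s\,q(s)},\qquad h(s)=\omega s^n\big(\zeta(s)-\Lambda\big).
\]
Then $\zeta(0^+)=\Lambda$, and
\begin{equation}\label{riccati}
h'(s)=\frac{\omega}{n}s^{n+1}\big(\zeta(s)^2-b^2\big),\qquad
\zeta(s)-\Lambda\geq\frac{\Lambda^2-b^2}{n(n+2)}\,s^2.
\end{equation}
\end{proposition}

\begin{proof}
From \eqref{ode} we get $nq''(0)=-\Lambda q(0)$, whence $\zeta(0^+)=\Lambda$. We also get
\[
(s^n\zeta)'=-n\Big(\frac{s^{n-1}q'}{q}\Big)'=n\Lambda s^{n-1}+\frac{s^{n+1}}{n}(\zeta^2-b^2),
\]
which is the formula for $h'$. As $\Lambda>b\geq0$, we have $h'>0$ near $0$, and also at every point where $h\geq0$. Since $h(0^+)=0$, it follows that $h>0$, that is $\zeta>\Lambda$, throughout $(0,r)$. Thus $h'\geq\frac\omega n s^{n+1}(\Lambda^2-b^2)$, and an integration completes the proof.
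\end{proof}

\begin{theorem}\label{thm var}
Write $\Lambda=\Lambda(r)$. For every $(\mu,\gamma)\in\cC_r$,
\begin{equation}\label{var}
I(\mu,\gamma)-\Lambda N(\mu)\geq\frac{\Lambda^2-b^2}{n(n+2)}\int_0^m2t\rho^2\big(\mu-\omega\rho^n\big)\,dt\geq0.
\end{equation}
\end{theorem}

\begin{proof}
Define $H$ on $[0,T(D_r))$ by $H(0)=0$ and $H(T(D_s))=h(s)$. By \eqref{Tball}, $\frac{d}{ds}T(D_s)=\frac\omega ns^{n+1}$. Hence \eqref{riccati} says that $H$ is of class $C^1$, up to the origin, with
\[
H'(T(D_s))=\zeta(s)^2-b^2.
\]
Since $\tau(0)<T(D_r)$ and $\tau(m)=0$, the function $t^2H(\tau(t))$ is absolutely continuous on $[0,m]$ and vanishes at both endpoints. Writing $\zeta$ for $\zeta(\rho(t))$, its derivative is
\[
\frac{d}{dt}\big(t^2H(\tau)\big)=2t(\zeta-\Lambda)\,\omega\rho^n-t^2(\zeta^2-b^2)\frac{\mu^2}{\gamma}.
\]
Consequently, for a.e. $t\in(0,m)$,
\begin{multline*}
\gamma+b^2t^2\frac{\mu^2}{\gamma}-2\Lambda t\mu\\
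=\frac{(\gamma-\zeta t\mu)^2}{\gamma}+2t(\zeta-\Lambda)\big(\mu-\omega\rho^n\big)+\frac{d}{dt}\big(t^2H(\tau)\big),
\end{multline*}
as one sees by expanding the square. We integrate over $(0,m)$. The last term contributes zero and the square is nonnegative. The middle term is bounded from below by means of \eqref{constraint} and \eqref{riccati}, and \eqref{var} follows.
\end{proof}

\begin{remark}
The infimum of $I/N$ over $\cC_r$ is exactly $\Lambda(r)$. Indeed, for $r'<r$, the pair $(\mu,\gamma)$ associated with the minimizer for $\Lambda(r')$ belongs to $\cC_r$, saturates \eqref{constraint}, and has quotient $\Lambda(r')$. The next proposition shows that $\Lambda$ is continuous.
\end{remark}

It remains to understand how this value depends on the radius. Let $\ell_0$ be the lowest Dirichlet eigenvalue of $-\Delta$ in $D_1$.

\begin{proposition}\label{pro radius}
Let $0<r\leq R$ and $\theta=r^2/R^2$. Then
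\begin{equation}\label{two sided}
\frac{1+BR^2}{4d+5}\,(1-\theta)\leq\log\frac{\Lambda(r)-b}{\Lambda(R)-b}\leq\log\frac1\theta+\frac{BR^2}{2}(1-\theta).
\end{equation}
In particular $\Lambda$ is continuous and strictly decreasing. Moreover,
\begin{equation}\label{size}
\ell_0\,e^{-BR^2/2}\leq R^2\big(\Lambda(R)-b\big)\leq\ell_0.
\end{equation}
\end{proposition}

\begin{proof}
Rescaling \eqref{OU} we have $\Lambda(r)-b=r^{-2}\ell(Br^2/2)$, where
\[
\ell(\xi)=\min_{w\in H_0^1(D_1)\setminus\{0\}}\frac{\int_{D_1}|\nabla w|^2e^{-\xi|z|^2}}{\int_{D_1}w^2e^{-\xi|z|^2}},\qquad\ell(0)=\ell_0.
\]
We claim that, for $0\leq\xi_1\leq\xi_2$,
\begin{equation}\label{ell}
\ell(\xi_2)\leq\ell(\xi_1)\leq e^{\xi_2-\xi_1}\ell(\xi_2).
\end{equation}
The second inequality holds because the ratio of the two weights lies between $1$ and $e^{\xi_2-\xi_1}$. For the first one, let $w$ be the positive minimizer for $\xi_1$ and let $\phi=e^{-(\xi_2-\xi_1)|z|^2}$. Testing the equation of $w$ with $w\phi$ gives
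\[
\int_{D_1}|\nabla w|^2e^{-\xi_2|z|^2}+\int_{D_1}w\,\nabla w\cdot\nabla\phi\;e^{-\xi_1|z|^2}=\ell(\xi_1)\int_{D_1}w^2e^{-\xi_2|z|^2}.
\]
The second integral is nonnegative, as $w$ and $\phi$ are both radially nonincreasing. This proves \eqref{ell}.

From \eqref{ell} we obtain \eqref{size} and the upper bound in \eqref{two sided}. Calling $L$ the middle term of \eqref{two sided}, we also obtain
\begin{equation}\label{first lower}
L\geq\log(1/\theta)\geq1-\theta.
\end{equation}
This settles the case $B=0$. If $B>0$, put $\nu(\xi)=\ell(\xi)/(4\xi)$, so that $\Lambda(r)-b=2B\,\nu(Br^2/2)$. We will show that
\begin{equation}\label{monot}
\nu(\xi)\,e^{\xi/(2d+2)}\quad\text{is nonincreasing on }(0,\infty).
\end{equation}
This yields $L\geq(1-\theta)BR^2/(4d+4)$. Multiplying by $4d+4$ and adding \eqref{first lower}, we get the lower bound in \eqref{two sided}.

On $(0,2d]$, \eqref{monot} holds because $\xi\nu(\xi)$ is nonincreasing and $\xi^{-1}e^{\xi/(2d+2)}$ is decreasing. To treat $[2d,\infty)$, write the minimizer for $\ell(\xi)$ as $W(\xi|z|^2)$, with $W(0)=1$. Its equation is Kummer's equation
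\[
pW''(p)+(d-p)W'(p)+\nu W(p)=0,\qquad\nu=\nu(\xi),
\]
whose regular solution is $W(p)=1-\nu S(\nu,p)$, where
\[
S(\nu,p)=\sum_{k\geq1}a_kp^k,\qquad a_1=\frac1d,\qquad(k+1)a_{k+1}=\frac{k-\nu}{k+d}\,a_k.
\]
The boundary condition $W(\xi)=0$ reads
\begin{equation}\label{bc}
1/\nu(\xi)=S(\nu(\xi),\xi).
\end{equation}
For $\nu=1$ the solution is $1-p/d$, which is positive up to its zero $p=d$. Hence $\nu(d)=1$, and by \eqref{ell} $\nu(\xi)\leq1/2$ for $\xi\geq2d$. When $0<\nu\leq1/2$, the coefficients $a_k$ are positive and nonincreasing in $\nu$, and $(k+1)a_{k+1}\geq a_k/(2d+2)$. Therefore $\partial_pS\geq S/(2d+2)$ for $p>0$. Now let $2d\leq\xi_1\leq\xi_2$ and $\nu_j=\nu(\xi_j)$, so that $\nu_2\leq\nu_1\leq1/2$. By \eqref{bc},
\[
\frac1{\nu_2}=S(\nu_2,\xi_2)\geq S(\nu_1,\xi_2)\geq e^{\frac{\xi_2-\xi_1}{2d+2}}S(\nu_1,\xi_1)=\frac{1}{\nu_1}\,e^{\frac{\xi_2-\xi_1}{2d+2}},
\]
and \eqref{monot} is proved.
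\end{proof}

\section{Proof of the main results}\label{sec proof}

Theorem \ref{thm plane} is the case $d=1$, $A=A_B$ of Theorem \ref{thm main}, so we only prove the latter.

\begin{proof}[Proof of Theorem \ref{thm main}]
(i) Let $\psi\in C_c^\infty(\Omega)$ with $\|\psi\|_{L^2}=1$, and use the notation of Theorem \ref{thm slice}. We check that $(\mu,\gamma)\in\cC_r$. Clearly $\mu$ is bounded, and $\gamma$ is integrable by \eqref{slice energy}. Since $\overline{U_0}$ is a compact subset of $\Omega$, the open set $\Omega\setminus\overline{U_0}$ is nonempty. Hence, by \eqref{slice torsion},
\[
\tau(0)\leq T(U_0)<T(U_0)+T(\Omega\setminus\overline{U_0})\leq T(\Omega)=T(D_r).
\]
Also $T(D_{\rho(t)})\leq T(U_t)$, and by Theorem \ref{thm bdv} $T(U_t)$ does not exceed the torsional rigidity of a ball of measure $\mu(t)$. This is \eqref{constraint}. Theorems \ref{thm slice} and \ref{thm var} now give
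\begin{equation}\label{remainder}
\cE(\psi)-\Lambda(r)\geq\frac{\Lambda(r)^2-b^2}{n(n+2)}\int_0^m2t\rho^2\big(\mu-\omega\rho^n\big)\,dt\geq0,
\end{equation}
and \eqref{kj} follows.

Let $A=A_B$. Equality holds for $D_r$, since $\lambda(D_r,A_B)\leq\Lambda(r)$. It also holds for the translates of $D_r$, because a translation changes $A_B$ by a gradient.

Conversely, assume that equality holds for $\Omega$, and take normalized functions $\psi_k\in C_c^\infty(\Omega)$ with $\cE(\psi_k)\to\Lambda(r)$. The sequence $\psi_k$ is bounded in $H^1_{\rm loc}(\bR^n)$. By \eqref{split} and the Sobolev inequality, it is also bounded in $L^p$ for some $p>2$. As $|\Omega|<\infty$, a subsequence converges in $L^2$ to a normalized function $\psi$. This is an eigenfunction of $-(\nabla-iA_B)^2$ in $\Omega$, and is therefore real analytic there.

Let $\mu_k,\gamma_k,\tau_k,\rho_k$ be associated with $\psi_k$, with $\mu_k=\tau_k=\rho_k=0$ for $t\geq\max|\psi_k|$. Let $\mu$ be the distribution function of $|\psi|$. Then $\mu_k(t)\to\mu(t)$ for a.e. $t>0$. Since $\int\gamma_k\leq\cE(\psi_k)$, the Cauchy--Schwarz inequality gives
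\[
\tau_k(t)\geq\frac{1}{\cE(\psi_k)}\Big(\int_t^\infty\mu_k\,ds\Big)^2,
\]
so that $\liminf_k\rho_k(t)>0$ whenever $\mu(t)>0$. On the other hand, by \eqref{remainder} and Fatou's lemma,
\[
\liminf_{k\to\infty}\rho_k(t)^2\big(\mu_k(t)-\omega\rho_k(t)^n\big)=0\qquad\text{for a.e. }t>0.
\]
As $\rho_k<r$, we deduce that $\mu(t)\leq|D_r|$ for a.e. $t>0$. Hence $|\{\psi\neq0\}|\leq|D_r|$.

Let $\Omega'$ be a connected component of $\Omega$ on which $\psi$ does not vanish identically. By analyticity, $|\Omega'|\leq|D_r|$. The form $\cE-\Lambda(r)\|\cdot\|_{L^2}^2$ is nonnegative, splits over $\Omega'$ and $\Omega\setminus\Omega'$, and tends to zero along $\psi_k$. Hence it tends to zero along $\psi_k\chi_{\Omega'}$, and $\lambda(\Omega',A_B)\leq\Lambda(r)$. Applying \eqref{kj} to $\Omega'$ and recalling that $\Lambda$ is strictly decreasing, we get $T(\Omega')\geq T(D_r)=T(\Omega)$. Since $T(\Omega)=T(\Omega')+T(\Omega\setminus\Omega')$, it follows that $\Omega'=\Omega$. Thus $R\leq r$, and Theorem \ref{thm bdv} gives $\alpha(\Omega)=0$.

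\smallskip

(ii) Let $\theta=r^2/R^2$. By \eqref{Tball} and Theorem \ref{thm bdv}, $\theta^{d+1}\leq1-\sigma_n\alpha(\Omega)^2$. Hence $\theta\leq1$ and
\[
1-\theta\geq\frac{1-\theta^{d+1}}{d+1}\geq\frac{\sigma_n}{d+1}\,\alpha(\Omega)^2.
\]
Then \eqref{kj} and the lower bound in \eqref{two sided} give \eqref{stab}, with
\[
c_d=\frac{\sigma_n}{(d+1)(4d+5)}.
\]

\smallskip

(iii) Put $\kappa=1/\cosh2\eps$ and $\eta(z)=(e^{-2\eps}|x|^2+e^{2\eps}|y|^2)^{1/2}$. Thus $E_\eps=\{\eta<R\}$ and $|E_\eps|=|D_R|$. The potential
\[
\widetilde A=\frac{\kappa B}{2}\,\eta\,J\nabla\eta=A_B-\frac B2\tanh(2\eps)\,\nabla(x\cdot y)
\]
differs from $A_B$ by a gradient, so $\lambda(E_\eps,A_B)=\lambda(E_\eps,\widetilde A)$. Let $q(s)$ be the radial profile of the minimizer for $\Lambda(\sqrt\kappa R)$, and take $\psi=q(\sqrt\kappa\,\eta)\in H_0^1(E_\eps)$. With $s=\sqrt\kappa\,\eta$,
\[
|\nabla\psi-i\widetilde A\psi|^2=\kappa|\nabla\eta|^2\Big(q'(s)^2+\frac{B^2s^2}{4}q(s)^2\Big).
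\]
In the variables $z'=(x',y')=(e^{-\eps}x,e^\eps y)$, which preserve the measure, we have $\eta=|z'|$ and
\[
|\nabla\eta|^2=\frac{e^{-2\eps}|x'|^2+e^{2\eps}|y'|^2}{|z'|^2}.
\]
The average of this function on each sphere $|z'|={\rm const}$ is $1/\kappa$. Therefore $\lambda(E_\eps,A_B)\leq\Lambda(\sqrt\kappa R)$. Since $1-\kappa\leq\log(1/\kappa)\leq2\eps^2$, the upper bound in \eqref{two sided} yields
\[
\frac{\lambda(E_\eps,A_B)-b}{\Lambda(R)-b}\leq\exp\big((2+BR^2)\,\eps^2\big).
\]

It remains to bound $\alpha(E_\eps)/\eps$ from below. The function $z_0\mapsto|E_\eps\cap(z_0+D_R)|$ is even and log-concave, so the infimum in \eqref{asym} is attained at $z_0=0$. In the direction of a unit vector $(x,y)$, the boundary of $E_\eps$ lies at distance $R\big(1+\eps(|x|^2-|y|^2)+O(\eps^2)\big)$ from the origin. Thus $\alpha(E_\eps)/\eps$ has a positive limit as $\eps\to0$. This quotient is continuous and positive on $(0,1]$ and does not depend on $R$. Hence it is bounded from below by a positive constant depending only on $d$.
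\end{proof}

\begin{proof}[Proof of Corollary \ref{cor plane}]
The argument works for every $d$. By \eqref{stab}, the inequality $e^x\geq1+x$, and \eqref{size},
\[
\lambda(\Omega,A)-\Lambda(R)\geq c_d\,\ell_0\,\frac{1+BR^2}{R^2}\,e^{-BR^2/2}\alpha(\Omega)^2.
\]
The claim follows because, again by \eqref{size},
\begin{equation}\label{upper}
R^2\Lambda(R)\leq\ell_0+dBR^2\leq(\ell_0+d)(1+BR^2).\qedhere
\end{equation}
\end{proof}

\section{Higher eigenvalues}\label{sec higher}

Let $\lambda_k(\Omega,B)$ be the $k$-th Dirichlet eigenvalue of $-(\nabla-iA_B)^2$ in $\Omega\subset\bR^n$, counted with multiplicity. Lotoreichik and Morin \cite{LM} considered bounded, simply connected planar domains whose $k$-th eigenvalue does not exceed that of the disc of the same area. They proved that the asymmetry of such domains tends to zero as $B\to\infty$. Thanks to the factor $1+BR^2$ in \eqref{stab}, the same holds for arbitrary open sets and in every even dimension.

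\begin{theorem}\label{thm higher}
Let $B\geq0$ and $k\geq1$, and let $\Omega\subset\bR^{n}$ be an open set with $0<|\Omega|=|D_R|<\infty$. If $\lambda_k(\Omega,B)\leq\lambda_k(D_R,B)$, then
\[
\alpha(\Omega)^2\leq C_d'\,(k-1)\,\frac{\log(2+BR^2)}{1+BR^2},
\]
where $C_d'$ depends only on $d$.
\end{theorem}

\begin{proof}
Write $\Lambda=\Lambda(R)$ and $K=R^2\Lambda/d^2$. Let $q=we^{-B|z|^2/4}$ be the normalized positive minimizer for $\Lambda$. By Heisenberg's inequality,
\begin{equation}\label{heis}
R^2\geq\int|z|^2q^2\geq\frac{d^2}{\int|\nabla q|^2}\geq\frac{d^2}{\Lambda},
\end{equation}
and in particular $K\geq1$.

If $P$ is a polynomial in $x_1+iy_1$, the function $\phi=Pe^{-B|z|^2/4}$ satisfies $-(\nabla-iA_B)^2\phi=b\phi$. Multiplying by $w^2\overline\phi$ and integrating by parts we obtain, with $A=A_B$,
\[
\cE(w\phi)-b\int_{D_R}|w\phi|^2=\int_{D_R}|\nabla w|^2|\phi|^2.
\]
Distinct powers of $x_1+iy_1$ are orthogonal with respect to every radial weight. Also, the average of $|x_1+iy_1|^{2j}$ on the sphere $|z|=s$ is a constant times $s^{2j}$. Letting $P$ range over the polynomials of degree less than $k$, the min-max principle therefore gives
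\[
\lambda_k(D_R,B)-b\leq\max_{0\leq j<k}\frac{\int_{D_R}|z|^{2j}|\nabla w|^2e^{-B|z|^2/2}}{\int_{D_R}|z|^{2j}q^2}.
\]
By \eqref{OU}, the numerator is at most $R^{2j}(\Lambda-b)$. By Jensen's inequality and \eqref{heis}, the denominator is at least $(d^2/\Lambda)^j$. Hence
\[
\lambda(\Omega,A_B)-b\leq\lambda_k(\Omega,B)-b\leq\lambda_k(D_R,B)-b\leq K^{k-1}(\Lambda-b).
\]
Comparing with \eqref{stab} we get $c_d(1+BR^2)\alpha(\Omega)^2\leq(k-1)\log K$. Finally, \eqref{upper} bounds $\log K$ by a dimensional constant times $\log(2+BR^2)$.
\end{proof}

\end{document}
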